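\documentclass[epj]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{The limits of optimal synchronization on strongly connected directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{We determine how small the Laplacian eigenratio $r$ of a strongly connected directed network with $k$ inputs per node can be when the imaginary parts of the eigenvalues are at most $c$. For $k=3$, the case explored numerically by Brede, we solve the problem exactly on $N\ge29$ nodes. The optimum is $4/3$ for $c<\sqrt3/2$ and $7/6$ for all larger $c$. For general $k$ and $N\ge k^5$ we find the optimal $r-1$ up to absolute constant factors, uniformly in $c$. There is a transition at $c=2$: the optimum is of order $1/k$ for fixed $c<2$ and of order $1/k^2$ for $c\ge2$, with a crossover in a window of width $(\ln k)/k$. The lower bounds hold for all directed networks with $kN$ links. We also show that large optimal networks need no hubs.
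\PACS{{89.75.-k}{Complex systems.} \and {05.45.Xt}{Synchronization; coupled oscillators.}}}
\maketitle

\section{Introduction}

Whether coupled oscillators synchronize depends on the network that joins them \cite{Arenas}. For identical oscillators, the master stability function (MSF) reduces this dependence to the position of the Laplacian eigenvalues in the complex plane \cite{Pecora}. The search for the best network with a given number of links thus becomes an extremal problem about spectra.

For undirected networks, numerical optimization leads to homogeneous `entangled' structures \cite{Donetti}. Directed networks do much better, and hierarchical ones can have all non-zero eigenvalues equal \cite{NM06}. Without weights, this requires the number of links to be a multiple of $N-1$ \cite{NM10}. For other link numbers, Nishikawa and Motter conjectured that the variance of the eigenvalues is smallest when they take two consecutive integer values \cite{NM10}. Lu, Urschel and Liu proved this \cite{Lu}. With $kN$ links and $N>k+1$, their networks have eigenratio $r=1+1/k$.

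Brede \cite{Brede} considered strongly connected networks and treated $r$ and the imaginary extent $c$ of the spectrum as separate objectives. For $N=100$ and $k=3$, a rewiring search gave two ensembles, with $(r,c)\approx(1.34,0)$ and $(1.17,1.0)$, both dominated by a few hubs. So complex eigenvalues can push $r$ below $1+1/k$. It remained open whether these values are optimal, how $r$ trades against $c$ at other degrees, and whether the hubs are needed.

In this paper we answer these three questions. For $k=3$ the Pareto front consists of exactly two points, $(4/3,0)$ and $(7/6,\sqrt3/2)$. The second improves on Brede's best ensemble. For general $k$ we obtain the whole trade-off up to constant factors. The limits are arithmetic: Laplacian eigenvalues are algebraic integers, and these cannot be packed into arbitrarily small regions \cite{Fekete}.

We first state the problem and describe how networks are built from polynomials. We then prove the results and close with the questions that remain. No result relies on simulation.

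\subsection{The MSF criterion}

A network has $N$ nodes and no loops or repeated links. Let $A_{ij}=1$ if $j$ links to $i$ and $A_{ij}=0$ otherwise. Let $d_i$ be the in-degrees and $L_d$ the number of double links, i.e.\ pairs of opposite links. The Laplacian $G=\operatorname{diag}(d_i)-A$ has eigenvalues $\lambda_1=0,\lambda_2,\dots,\lambda_N$. We assume $\operatorname{Re}\lambda_j>0$ for $j\ge2$, which holds in strongly connected networks.

The synchronized state is linearly stable if the $\lambda_j$, $j\ge2$, multiplied by the coupling strength, lie in the region where the MSF is negative. This remains true when $G$ is not diagonalizable \cite{NM06}. For a bounded region one therefore wants small values of
\begin{equation}
r=\frac{\max_{j\ge2}\operatorname{Re}\lambda_j}{\min_{j\ge2}\operatorname{Re}\lambda_j},\qquad c=\max_j|\operatorname{Im}\lambda_j| .
\end{equation}

Let $\mathcal S(N,k)$ be the set of strongly connected networks with all in-degrees equal to $k\ge2$. The problem of \cite{Brede} is to find
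\begin{equation}
r^*(N,k,c^*)=\min\{r:\ \text{network in }\mathcal S(N,k),\ c\le c^*\}.
\end{equation}
In $\mathcal S(N,k)$ we have $G=kI-A$, so it suffices to control the spectrum of $A$.

\subsection{The construction procedure}

At intermediate steps we allow repeated links, counted by $A_{ij}$. Our basic move is the state splitting of symbolic dynamics \cite{LM}. Divide the out-links of each node into non-empty groups, and make one copy of the node for each group. A link $u\to v$ is replaced by links from the copy of $u$ that owns it to every copy of $v$.

\begin{lemma}\label{split}
Splitting preserves the in-degree $k$, strong connectivity, the non-zero spectrum of $A$, and the absence of loops and of repeated links. Any non-zero spectrum realized in $\mathcal S(N,k)$ is also realized in $\mathcal S(N+1,k)$.
\end{lemma}

\noindent\emph{Proof.} Let $S_{v'v}=1$ if $v'$ is a copy of $v$, and $0$ otherwise. Let $R_{vu'}$ count the links of the group $u'$ that end at $v$. The old and new adjacency matrices are $RS$ and $SR$, which have the same non-zero spectrum.

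Every new node feeds all copies of some node. If all copies of $v$ can be reached, so can all copies of its out-neighbours. This gives strong connectivity, and the other properties are immediate. Since $k\ge2$, some node has at least two out-links and can be split in two. $\square$

If every group is a single link, we obtain the line digraph, which never has repeated links.

The next lemma turns polynomials into networks. It is a version for unweighted networks, with a bound on the size, of the companion matrix construction of Laffey and \v Smigoc \cite{LS}. General existence theorems for integer matrices are given in \cite{KOR}.

\begin{lemma}\label{real}
Let $P(X)=\sum_{j=0}^nq_jX^{n-j}$ be a monic integer polynomial with all roots in the open left half-plane. Suppose that $q_1=k$ and $q_2\le k^2$. Then for every
\[
N\ge\min\{P(1)+k-1,\ k(n+1)^2\}
\]
some network in $\mathcal S(N,k)$ has as its non-zero adjacency eigenvalues exactly $k$ and the roots of $P$.
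\end{lemma}

\noindent\emph{Proof.} The $q_j$ are positive. The Hurwitz matrix of such a polynomial has no negative minors \cite{Asner}, so $q_{j-1}q_{j+2}\le q_jq_{j+1}$. The ratios $q_j/q_{j-1}$ are therefore non-increasing along even $j$ and along odd $j$. Hence $q_j\le kq_{j-1}$ for all $j$. Put $q_{n+1}=0$.

Take nodes $(j,i)$ with $0\le j\le n$ and $0\le i<q_j$, and call $(0,0)$ the root. For $s=0,\dots,k-1$, the $s$-th input of $(j,i)$ comes from $(j+1,ki+s)$ if that node exists, and from the root otherwise. Every other node then has one out-link, which leads one level down, and every backward walk meets the root. So the result is strongly connected.

All cycles pass through the root, and $kq_{j-1}-q_j$ of them have length $j$. In particular there are no loops, and
\begin{align*}
\det(I-tA)&=1-\sum_{j=1}^{n+1}(kq_{j-1}-q_j)t^j\\
&=(1-kt)\sum_{j=0}^nq_jt^j .
\end{align*}
Splitting the root into $k$ copies according to $s$ removes all repeated links and leaves $P(1)+k-1$ nodes.

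For the second bound we merge nodes instead. The words $s_1\dots s_l$ that can be followed backwards from $(j,i)$ without meeting the root are determined by the numbers
\[
\min\{k^l,\max\{q_{j+l}-k^li,0\}\},\qquad l=1,\dots,n-j .
\]
Each of these changes at most twice as $i$ increases. Merge the nodes of level $j$ that have the same words. Their corresponding inputs are merged as well, so the cycle counts and the determinant are unchanged. At most $\sum_j(2(n-j)+1)=(n+1)^2$ nodes remain. The line digraph has at most $k(n+1)^2$ nodes, and Lemma \ref{split} gives all larger sizes. $\square$

\section{Results}

Our first theorem gives exact optima.

\begin{theorem}\label{exact}
(a) If $N\ge2k^2+5$ and $0\le c^*<\sqrt3/2$, then $r^*=1+1/k$.

(b) If $k=3$, $N\ge29$ and $c^*\ge\sqrt3/2$, then $r^*=7/6$.
\end{theorem}

The second describes the trade-off at every degree. With $\varepsilon=2-c$, put
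\[
\varphi(c)=\frac{\varepsilon}{\ln(5/\varepsilon)}\ \ (0\le c<2),\qquad \varphi(c)=0\ \ (c\ge2).
\]

\begin{theorem}\label{scaling}
There are absolute constants $C_1,C_2>0$ such that, for all $k\ge2$, $N\ge k^5$ and $c^*\ge0$,
\[
C_1\Big(\frac1{k^2}+\frac{\varphi(c^*)}k\Big)\le r^*-1\le C_2\Big(\frac1{k^2}+\frac{\varphi(c^*)}k\Big).
\]
\end{theorem}

The two terms are comparable when $2-c^*$ is of order $(\ln k)/k$. We prove the lower bounds of both theorems for all networks with $kN$ links and $\operatorname{Re}\lambda_j>0$ for $j\ge2$. Dropping in-degree regularity or strong connectivity therefore does not change the statements.

The upper bounds in Theorem \ref{exact} are immediate. Splitting the complete network on $k+1$ nodes gives a real spectrum and $r=1+1/k$ for all $N\ge k+2$. The polynomial $(X^2+X+1)^k$ has $q_1=k$ and $q_2=k(k+1)/2$. By Lemma \ref{real} it gives
\[
r=1+\frac1{2k},\qquad c=\frac{\sqrt3}2
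\]
for all $N\ge3^k+k-1$, which for $k=3$ means $N\ge29$. In particular, the threshold $\sqrt3/2$ in (a) is sharp for every $k$. Table \ref{tab1} compares these networks with those of \cite{Brede}.

\begin{table}
\caption{Networks with $N=100$ and $k=3$.}\label{tab1}
\begin{center}
\begin{tabular}{llll}
\hline
network & $r$ & $c$ & $L_d$\\
\hline
$r/c$-optimized \cite{Brede} & $1.34$ & $0.0$ & $6.0$\\
$r$-optimized \cite{Brede} & $1.17$ & $1.00$ & $1.1\pm0.2$\\
$P=(X+1)^3$ & $4/3$ & $0$ & $6$\\
$P=(X^2+X+1)^3$ & $7/6$ & $\sqrt3/2$ & $3$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Constraints on the spectrum}

Consider any network with $kN$ links. Let $P$ be the monic polynomial whose roots $\mu=x+iy$ are the non-zero numbers among $k-\lambda_2,\dots,k-\lambda_N$. It has integer coefficients, and we call its degree $n$. Sums and products without indices run over these roots.

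The matrix $kI-G$ has trace zero, and its square has trace $\sum_i(k-d_i)^2+2L_d\ge0$. Hence
\begin{equation}\label{traces}
\sum\mu=-k,\qquad\sum\mu^2\ge-k^2 .
\end{equation}
Since $\prod|\mu|\ge1$, the inequality of arithmetic and geometric means (AM--GM), used in a similar way in \cite{Lu}, gives
\begin{equation}\label{mass}
n\le\sum|\mu|^2=2\sum x^2-\sum\mu^2\le k^2+2\sum x^2 .
\end{equation}

\begin{lemma}\label{basic}
Let $N\ge2k^2+5$ and $r\le1+1/k$. Then $k$ is an eigenvalue of $G$. Thus $r=(k+\alpha)/(k-\beta)$ with $\alpha,\beta\ge0$, and all roots satisfy $-\alpha\le x\le\beta$. The width $w=\alpha+\beta$ satisfies
\[
\frac1{2k+4}\le w\le k(r-1).
\]
\end{lemma}

\noindent\emph{Proof.} Suppose that $k$ is not an eigenvalue, so that $n=N-1$. The smallest real part of the $\lambda_j$, $j\ge2$, is at most their mean $k(n+1)/n$. So the $x$ lie in an interval of length $(n+1)/n$, and
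\[
\sum x^2\le k^2/n+(n+1)^2/(4n).
\]
By (\ref{mass}), $n\le2k^2+2+(4k^2+1)/n$. This is false for $n\ge2k^2+4$.

Next, $r-1=w/(k-\beta)\ge w/k$, so $w\le1$. Summing $(x+\alpha)(\beta-x)\ge0$ gives
\begin{equation}\label{xsq}
\sum x^2\le n\alpha\beta+k(\alpha-\beta).
\end{equation}
With $\alpha\beta\le1/4$ and (\ref{mass}) we obtain $n\le2k^2+4k$. Finally, $k\le n\alpha\le nw$ by (\ref{traces}). $\square$

We will also use the quantities
\[
\delta=|\mu|^2-1,\qquad z=x+\tfrac12,\qquad h=|\mu^2+\mu+1|,
\]
which are related by
\begin{equation}\label{hid}
h^2=(\delta+z)^2+3z^2,\qquad\delta+z=z^2+y^2-\tfrac34 .
\end{equation}
If no $h$ vanishes, then $\prod h$ is the modulus of a non-zero integer resultant, so $\prod h\ge1$.

\subsection{Nearly real spectra}

We prove the lower bound in Theorem \ref{exact}(a) with an auxiliary function, following the method of Smyth \cite{Smyth}.

Suppose that $r<1+1/k$ and $c<\sqrt3/2$. Then $w<1$. Only the integrality of $P$ will be used, so we may replace $\mu$ by $-\mu$ and assume $\alpha\ge\beta$. We can then choose $t\in(0,\frac12)$ such that $-t<z<1-t$ for all roots. By (\ref{hid}), $\delta<z^2-z$. Put $v=1-2t$ and $a=2v/t$. We claim that every root satisfies
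\begin{equation}\label{aux}
\ln h^2+a\delta<0 .
\end{equation}
This is a contradiction, because $\prod h\ge1$ and $\sum\delta\ge0$.

\emph{Case 1: $\delta>0$.} Here $z<0$ and $\delta<|z|+z^2<t+t^2$. In this range $h^2$ increases with $|z|$ at fixed $\delta$, so $h^2\le(\delta-t)^2+3t^2$.

If $\delta\le t$, then $h^2\le(1-v)^2$ and $a\delta\le2v$, which gives (\ref{aux}). If $\delta>t$, then $h^2\le t^4+3t^2\le\frac{13}{16}(1-v)^2$ and $a\delta\le3v-v^2$. Using $2\ln(1-v)\le-2v-v^2$, we find
\[
\ln h^2+a\delta\le\ln\tfrac{13}{16}+v-2v^2\le-\tfrac3{16}+\tfrac18<0 .
\]

\emph{Case 2: $\delta\le0$ and $z\le\frac12$.} As a function of $y^2\in[0,\frac34]$, $h^2$ is strictly convex, with end values $(z^2+\frac34)^2$ and $z^4+3z^2$. Since $|z|\le\frac12$ and $\mu\ne0$, we get $h<1$.

\emph{Case 3: $\delta\le0$ and $z>\frac12$.} Put $Z=1-t$ and $u=-\delta$. Then $Zt<u\le1$. Since $h^2$ increases with $z$ at fixed $u$, we have $h^2<(Z-u)^2+3Z^2$.

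If $u\ge Z$, then $h^2<4Z^2=(1+v)^2$ and $au\ge2v$, which gives (\ref{aux}). If $u<Z$, then $h^2<Z^4+3Z^2$ and $au>2Z(2Z-1)$. Write $Z=\frac23+\xi$. The function $\ln(Z^4+3Z^2)$ is concave and lies below its tangent at $\frac23$, so
\[
\ln(Z^4+3Z^2)<0.43+\tfrac{105}{31}\xi<\tfrac49+\tfrac{10}3\xi+4\xi^2 .
\]
The last step holds because the difference is a quadratic with negative discriminant. The right-hand side equals $2Z(2Z-1)$. This proves (\ref{aux}) and Theorem \ref{exact}(a). $\square$

\subsection{Three inputs per node}

We now prove the lower bound in Theorem \ref{exact}(b). Suppose that $k=3$ and $r<7/6$, that is,
\[
6\alpha+7\beta<3 .
\]
Then $w<\frac12$, $\alpha\beta\le3/56$, and $z>0$ for all roots. From $n\alpha\ge3$ we get $n\ge7$.

\emph{Step 1: $n\le10$.} By (\ref{hid}) and the triangle inequality, $0<h\le|\delta|+2z$. We have $\sum h\ge n$ by AM--GM, and $\sum2z=n-6$. Hence $\sum|\delta|\ge6$. For $\delta>-1$,
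\[
\delta-\ln(1+\delta)\ge|\delta|/3-0.073,
\]
as one checks at the two local minima $\delta=\frac12$ and $\delta=-\frac14$. Summing, and using (\ref{mass}) and (\ref{xsq}), we find
\[
2+0.927n\le\sum|\mu|^2\le9+2n\alpha\beta+6(\alpha-\beta).
\]
The right-hand side is below $12+0.108n$, so $n\le12$. Then $2n\alpha\beta\le12\beta$, so $\sum|\mu|^2\le9+6w<12$. Hence $n\le10$.

\emph{Step 2: the sign of the norm.} Let $8\le n\le10$. Since $\alpha\ge3/n$, we have $\beta<3(n-6)/(7n)$. If $P$ had a positive real root, AM--GM applied to the other roots would give $\sum|\mu|^2\ge(n-1)\beta^{-2/(n-1)}$. This exceeds $13$ for each of the three values of $n$, which is impossible. Therefore
\begin{equation}\label{sign}
(-1)^n\prod\mu\ge1\qquad(8\le n\le10).
\end{equation}

\emph{Step 3: an integer resultant.} The polynomial
\[
Q(s)=\prod(s+\mu+\tfrac12)=s^n+A_1s^{n-1}+A_2s^{n-2}+\dots
\]
has all its roots in the open left half-plane. By (\ref{traces}), $A_1=n/2-3$ and $2A_2\le A_1^2+12-n/4$. Thus $A_2\le\frac{21}4,\frac{11}2,6,\frac{27}4$ for $n=7,8,9,10$ respectively.

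Let $m=\lfloor n/2\rfloor$. We use the Hermite--Biehler theorem in its partial fraction form \cite[Ch.~XV]{Gant}. It gives distinct $\tau_1,\dots,\tau_m>0$ and weights $\omega_j>0$ such that
\[
\frac{Q(s)}{\prod_j(s^2+\tau_j)}=
\begin{cases}
1+\sum_{j=1}^m\dfrac{\omega_js}{s^2+\tau_j},&n\text{ even},\\[2ex]
s+\omega_0+\sum_{j=1}^m\dfrac{\omega_js^2}{s^2+\tau_j},&n\text{ odd}.
\end{cases}
\]
The $\tau_j$ sum to $A_2$, and all the weights together sum to $A_1$. Products below run over $1\le j\le m$. Put
\[
t_j=\tau_j+\tfrac14,\qquad T=\prod_jt_j,\qquad D=\prod_{i<j}(\tau_i-\tau_j)^2 .
\]

The polynomial $Q$ has integer coefficients in $X=s-\frac12$. So $Q=U(u)+XV(u)$, where $u=X^2+X=s^2-\frac14$ and $U,V\in\mathbb Z[u]$. The even and odd parts of $Q$ are $U-V/2$ and $sV$.

For even $n$, $U$ is monic of degree $m>\deg V$, and we evaluate $V$ at the roots of $U-V/2$. For odd $n$, $V$ is monic, and we evaluate $U$ at its roots. In both cases the product is $\pm\operatorname{Res}(U,V)$. Hence
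\[
\Delta=D\prod_j\omega_j\ \ (n\text{ even}),\qquad\Delta=D\prod_j\omega_j\tau_j\ \ (n\text{ odd})
\]
is a positive integer. For odd $n$, $T=V(0)$ is an integer as well.

\emph{Step 4: $\Delta<1$.} Let $p>0$, and take $m$ positive numbers with sum at most $S$. Their discriminant times the $p$-th power of their product is at most
\[
B_m(p,S)=\Big(\frac SM\Big)^M\prod_{j=1}^mj^j(j+p-1)^{j+p-1},
\]
where $M=m(m+p-1)$. This is Stieltjes' extremal property of the Laguerre zeros \cite[Sects.~6.7, 6.71]{Szego}; see also \cite{Siegel}. It applies to the $\tau_j$ and to the $t_j$, which have the same discriminant. We need the values
\begin{align*}
B_3(1,\tfrac{21}4)&<92,&B_4(2,\tfrac{13}2)&<414,&B_4(1,6)&<117,\\
B_4(3,6)&<100,&B_4(5,7)&<42200,&B_5(3,8)&<2640 .
\end{align*}
Products of weights are bounded by AM--GM. Note that $Q(-\frac12)=\prod\mu$.

For $n=7$ we have $\Delta<92/6^3<1$.

For $n=8$, (\ref{sign}) and the partial fractions show that the integers $Q(\pm\frac12)$ satisfy $Q(\frac12)>Q(-\frac12)\ge1$. Their mean is $T$, so $T\ge\frac32$. Hence $\Delta<4^{-4}(\frac23)^2\cdot414<1$.

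For $n=9$, (\ref{sign}) gives $\sum_{j\ge1}\omega_j/t_j<2-4/T$. So $T\ge3$ and
\[
\prod_j\omega_j\le\min\{T(\tfrac12-\tfrac1T)^4,\ (\tfrac38)^4\}.
\]
The quantity $W=D\prod_j\tau_j$ satisfies $W<117$ and
\[
W^3=D^2\cdot D\prod_j\tau_j^3<100\,(42200/T^5)^2 .
\]
Thus $\Delta<117/432$ for $T=3$, $\Delta<56/64$ for $T=4$, and $\Delta<27/50$ for $T\ge5$.

For $n=10$, (\ref{sign}) gives $\sum_j\omega_j/t_j\le2(1-1/T)$. Hence
\[
\Delta\le(\tfrac25)^5\cdot2640\cdot\frac{(T-1)^5}{T^7}<0.44,
\]
because the last fraction is largest at $T=\frac72$, where it is below $0.016$.

Every case contradicts $\Delta\ge1$. This proves Theorem \ref{exact}(b). $\square$

\subsection{The transition at $c=2$}

A segment of length $4$ has logarithmic capacity $1$. Fekete \cite{Fekete} showed that a compact set of capacity below $1$ contains only finitely many complete sets of conjugate algebraic integers. Fekete and Szeg\H o \cite{FS} proved a converse; see \cite{OS} for a recent quantitative version. We need forms of both results that are uniform for thin rectangles and that control the trace.

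Let $K$ be a rectangle of width $b$ and height $2c_0$, symmetric about the real axis, with centre $x_0$. Let $\Psi(\zeta)=\zeta+x_0+O(1/\zeta)$ map $|\zeta|>\rho$ conformally onto the exterior of $K$. Then $\rho$ is the capacity of $K$. Write $\Phi=\Psi^{-1}$.

The Faber polynomial $F_j$ is the polynomial part of $\Phi^j$ at infinity. It is monic of degree $j$. Since $K$ is convex, a theorem of K\"ovari and Pommerenke \cite{KP} gives
\begin{equation}\label{faber}
|F_j-\Phi^j|\le\rho^j\ \text{ outside }K,\qquad|F_j|\le2\rho^j\ \text{ on }K .
\end{equation}

\begin{lemma}\label{cap}
We have $|\Psi'|\le2$. There is $b_0\in(0,\frac1{10}]$ such that, for $0<b\le b_0$ and $1\le c_0\le2$,
\[
\frac b{13}\ln\frac1b\le\rho-\frac{c_0}2\le\frac b{12}\ln\frac1b .
\]
\end{lemma}

\noindent\emph{Proof.} By the Schwarz--Christoffel formula, for some $\theta\in(0,\pi/2)$,
\[
\Psi'(\zeta)^2=(1+\rho^2e^{2i\theta}\zeta^{-2})(1+\rho^2e^{-2i\theta}\zeta^{-2}).
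\]
So $|\Psi'|\le2$. With $s=\sin\theta$, the side lengths are
\begin{align*}
b&=4\rho\int_0^\theta(s^2-\sin^2t)^{1/2}dt,\\
2c_0&=4\rho\int_\theta^{\pi/2}(\sin^2t-s^2)^{1/2}dt .
\end{align*}
As $b\to0$ we have $s\to0$, and the first integral is $\pi s^2/4+O(s^4)$. The second integrand is $\sin t-s^2/(2\sin t)+O(s^4/\sin^3t)$, so the second integral is $1-\frac12s^2\ln(1/s)+O(s^2)$. Eliminating $s$ gives, uniformly in $c_0$,
\[
\rho=\frac{c_0}2+\frac b{4\pi}\ln\frac1b+O(b).
\]
Since $12<4\pi<13$, the lemma follows. $\square$

\emph{Proof of the lower bound in Theorem \ref{scaling}.} Since $\varphi$ is bounded, we may assume $r\le1+1/k$ and $w\le b_0$. Lemma \ref{basic} gives $k(r-1)\ge w\ge1/(4k)$. It remains to bound $w$ below by a multiple of $\varphi(c^*)$ when $c^*<2$. We may assume $c^*\ge1$, since raising $c^*$ to $1$ changes $\varphi$ by a bounded factor.

The roots of $P$ lie in the rectangle $K=[-\alpha,\beta]\times[-c^*,c^*]$. By (\ref{traces}), some irreducible factor of $P$ has non-zero trace. Its degree $d$ is at least $1/w$, because each root contributes at most $w$ in modulus to the real part of the trace.

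The Vandermonde determinant of the roots $\mu_i$ of this factor has modulus at least $1$, and it equals $\det(F_j(\mu_i))$ with $0\le j<d$. By Hadamard's inequality and (\ref{faber}),
\[
1\le(2\sqrt d)^d\rho^{d(d-1)/2}.
\]
Therefore
\[
1-\rho\le\ln\frac1\rho\le\frac{\ln4d}{d-1}\le\frac{w\ln(4/w)}{1-w}\le2w\ln\frac1w .
\]
By Lemma \ref{cap}, $1-\rho\ge\varepsilon/2-\frac1{12}w\ln(1/w)$, where $\varepsilon=2-c^*$. Hence $\varepsilon\le5w\ln(1/w)\le5\sqrt w$. The outer inequality gives $\ln(1/w)\le2\ln(5/\varepsilon)$, and the first then gives $w\ge\varphi(c^*)/10$. $\square$

\emph{Proof of the upper bound in Theorem \ref{scaling}.} Put $\Omega=1/k+\varphi(c^*)$ and $\varepsilon=\max\{2-c^*,0\}$. Let $\Omega_0$ be a small absolute constant. If $\Omega\ge\Omega_0$, the networks with real spectrum and $r=1+1/k$ suffice.

Otherwise put $n=\lceil k/(52\Omega)\rceil$ and $b=k/n$, so that $26\Omega\le b\le52\Omega$. For $\Omega_0$ small enough, $\varepsilon$ is small, $b\le b_0$, and
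\[
\ln(1/b)\ge33,\qquad b\ln(1/b)\ge13\varepsilon .
\]
The last inequality follows from $b\ge26\varphi(c^*)$, because $\ln(1/(26\varphi))\ge\frac12\ln(5/\varepsilon)$ for small $\varepsilon>0$.

Let $K$ have centre $-b$, width $b$ and $c_0=2-\varepsilon-b/2$. Lemma \ref{cap} gives $\rho\le2$ and
\[
\rho\ge1-\frac\varepsilon2-\frac b4+\frac\varepsilon2+\frac{33}{26}b\ge1+b .
\]
For real $\gamma_2,\dots,\gamma_n$, let
\[
g=\sum_{j=2}^n\gamma_j\Phi^{-j},
\]
and let $P$ be the polynomial part of $\Phi^ne^g$. Its coefficients are real. Since $\Phi(X)=X+b+O(1/X)$, we have $P=X^n+kX^{n-1}+\dots$. For $j\ge2$, the coefficient of $X^{n-j}$ is $\gamma_j$ plus a function of $\gamma_2,\dots,\gamma_{j-1}$. We can therefore choose $|\gamma_j|\le\frac12$ successively so that all coefficients are integers.

Now $\sum_j|\gamma_j|\rho^{-j}\le H$, where $H=1/(2b)$. So $|g|\le H$ outside $K$, and the expansion $e^g=\sum_{j\ge0}e_j\Phi^{-j}$ satisfies $\sum_j|e_j|\rho^{-j}\le e^H$. Since $P=\sum_{j\le n}e_jF_{n-j}$, (\ref{faber}) gives
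\[
|P-\Phi^ne^g|\le\rho^ne^H\quad\text{outside }K .
\]
Where $|\Phi|\ge\rho+b/5$, we have
\[
|\Phi^ne^g|\ge\rho^ne^{nb/15-H}>\rho^ne^H,
\]
because $nb=k\ge26/b$. So $P$ has no roots there.

As $|\Psi'|\le2$, all roots of $P$ lie within $2b/5$ of $K$. Hence they satisfy $-2b<x<0$ and $|y|<2-\varepsilon\le c^*$. Moreover $n\le k^2/26$, so
\[
q_2=\tfrac12\Big(k^2-\sum\mu^2\Big)\le\tfrac12(k^2+4n)\le k^2,
\]
and $k(n+1)^2\le k^5$. Lemma \ref{real} now gives a network in $\mathcal S(N,k)$ with $c\le c^*$ and
\[
r-1\le2b/k\le104\,\Omega/k .\qquad\square
\]

\subsection{Out-degrees and double links}

In $\mathcal S(N,k)$ the identity $2L_d=\operatorname{tr}A^2$ gives $L_d=k^2-q_2$. The number of double links is thus fixed by the spectrum. For $P=(X+1)^3$ it is $6$, the value measured in \cite{Brede}. The other ensemble of \cite{Brede} is consistent with additional factors $X^2+1$ in $(X^2+X+1)^3$. Each such factor leaves $r$ unchanged and removes one double link, but raises $c$ to $1$.

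The out-degrees, in contrast, are not fixed by the spectrum. The proof below combines the state splitting argument of \cite{Marcus,ACH} with partial line digraphs \cite{Fiol}.

\begin{theorem}\label{hubs}
Take any network in $\mathcal S(N_0,k)$ for which $k$ is an eigenvalue of $G$. For all sufficiently large $N$, some network in $\mathcal S(N,k)$ has the same $r$, $c$ and $L_d$, and has no out-degree above $2k$. For infinitely many $N$, all out-degrees can be made equal to $k$.
\end{theorem}

\noindent\emph{Proof.} Splitting only adds zero eigenvalues to $A$, so it preserves $r$, $c$ and $L_d$. The left Perron vector of $A$ gives positive integer weights $\pi_v$ with $k\pi_v=\sum_{v\to u}\pi_u$.

If the weights are not all equal, some node $v$ of maximal weight has a lighter out-neighbour, and hence more than $k$ out-links. Among any $k$ of these, some non-empty subset has head weights whose sum is divisible by $k$. Split $v$ into this group and the rest. The weights remain positive integers with the same total, so the process terminates. At the end all weights are equal, so all out-degrees are $k$.

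Line digraphs keep this property and multiply the size by $k$. To reach the sizes in between, split each node as evenly as possible into $m$ or $m+1$ copies, where $1\le m<k$. The out-degrees are then at most
\[
\lceil k/m\rceil(m+1)\le k+m+(k-1)/m\le2k .\qquad\square
\]

\section{Conclusions}

We have determined the trade-off between the eigenratio and the imaginary extent of the spectrum for strongly connected directed networks. With three inputs per node, the eigenratios found numerically in \cite{Brede} agree with the true optima $4/3$ and $7/6$. The value $7/6$ is already reached at $c=\sqrt3/2$, and no network with the same number of links does better at any $c$.

At large degree, a fixed allowance $c<2$ improves $r-1$ only by a constant factor over the integer spectra of \cite{NM10,Lu}. The allowance $c=2$ gains a factor of order $k$, and larger allowances gain at most a further constant. Hubs are not required for any of these optima in large networks, although they may well be typical of what a rewiring search finds.

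Several questions remain. The constants in Theorem \ref{scaling} are not sharp, and we have not tried to minimize the size $k^5$. For $k\ge4$ we know the exact front only below $\sqrt3/2$. Finally, the eigenvalue criterion concerns asymptotic linear stability, and it does not control the transients of these non-normal networks.

\end{document}
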